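\documentclass[aps,prl,twocolumn,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\one}{|\mathbf{1}\rangle}
\newcommand{\two}{|\mathbf{2}\rangle}
\newcommand{\sig}{\bm{\sigma}}

\begin{document}

\title{Heisenberg-Limited Rotational Response of Interacting Two-Component Bose Gases in Ring Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a repulsive two-component Bose gas in a ring trap can measure rotation at the Heisenberg limit, using only uniform pulses, angular momentum imprinting, and free evolution. The population oscillations of the standard protocol become $N$ times faster, where $N$ is the atom number. We prove this in the full one-dimensional many-body theory, to arbitrary accuracy, for every $N$ and all finite positive couplings. The entanglement comes from the drag of one component on the other, which we calculate exactly. For equal couplings, and for strong unequal ones, the error bound is independent of the interrogation time and of the imprinted angular momentum. For strong couplings the bound is explicit, and the pulse timings do not depend on the scattering lengths.
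\end{abstract}
\maketitle

The Sagnac effect \cite{Post} converts the rotation of an apparatus into a phase difference between oppositely circulating waves, and its matter-wave version underlies very sensitive gyroscopes \cite{Gustavson}. With $N$ independent atoms the uncertainty in the rotation rate $\Omega$ falls as $N^{-1/2}$. Entanglement permits $N^{-1}$, the Heisenberg limit. In a trapped gas, collisions are both the natural source of this entanglement and the main threat to the fringes.

Ring traps support long-lived flows, which can be imprinted optically \cite{Ryu}. Halkyard, Jones, and Gardiner \cite{HJG} proposed giving two internal states the angular momenta $\pm\hbar\ell$ for a time $T$. In mean-field theory they obtained the final population $N_2=N\sin^2(\ell\Omega T)$, whatever the interactions. That protocol is at best shot-noise limited. Truncated Wigner simulations have recently shown that it degrades with $T$ beyond mean field, through phase diffusion and four-wave mixing \cite{Eastman}. Spin-squeezed input helps, but strong interactions erode the gain \cite{Nolan}. Heisenberg scaling has been predicted for a supplied Greenberger-Horne-Zeilinger (GHZ) state \cite{Luo2017}. It has also been predicted for superpositions of flows made with a lattice, a barrier, or a trap anisotropy \cite{Cooper,Ragole,Naldesi,Dengis}, on the basis of few-mode, lattice, or low-energy models. Ground-state sensing with a few strongly interacting atoms and two weak links has been studied numerically \cite{Baak}.

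Here we obtain $N_2=N\sin^2(N\ell\Omega T)$ in the setting of Ref.~\cite{HJG}, starting from the polarized ground state. We add no potential along the ring, do not vary the interactions, and keep every azimuthal mode. Our error estimates cover preparation, interrogation, and readout. Making and reading a GHZ state by one-axis twisting is a known idea \cite{Kitagawa,Molmer,Leibfried}. So is twisting induced by spin-orbit coupling \cite{SOC}, or by collective recoil in a cavity \cite{Luo2024}. What we establish is that imprinting on a bare ring supplies the twisting, at an exactly calculable rate, and accurately enough to reach the GHZ state. This holds even for equal scattering lengths, where ordinary collisional twisting vanishes. We treat equal couplings first, then strong unequal couplings, then arbitrary ones, and finally the sensitivity.

We take $N\geq2$ bosons of mass $M$ on a ring of radius $\rho$, in the quasi-1D limit, with time in units of $\tau=M\rho^2/\hbar$. Atom $j$ has angle $\theta_j$, angular momentum $p_j=-i\partial_j$, and $\sigma_j=+1$ or $-1$ in internal state 1 or 2. We write $\sig=(\sigma_1,\dots,\sigma_N)$, $L=\sum_jp_j$, and $S_z=\sum_j\sigma_j/2=N/2-\hat N_2$. Free evolution in the rotating frame is
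\begin{equation}
f(t)=\exp[-it(H_0-\Omega L-\omega S_z)],
\end{equation}
where $\omega$ is the internal splitting and $H_0$ belongs to the family
\begin{equation}
H_\lambda=\frac12\sum_j(p_j+\lambda\sigma_j)^2
+\sum_{j<k}c(\sigma_j,\sigma_k)\,\delta(\theta_j-\theta_k).
\label{H}
\end{equation}
The coupling takes the positive values $c_{11}$, $c_{12}$, $c_{22}$, which are the mean-field constants of Ref.~\cite{HJG} divided by $N$. An infinite value means that the wavefunction vanishes at contact. Each $H_\lambda$ commutes with $L$ and $S_z$. Since $\|\sig\cdot\mathbf p\,\psi\|^2\leq2N\langle\psi|H_0|\psi\rangle$, the $H_\lambda$ form an analytic family of self-adjoint operators with a common domain \cite{Kato}.

Let $\Phi_c$ and $E(c)$ be the normalized, nonnegative ground state and the energy of the one-component (Lieb-Liniger) gas with coupling $c$ \cite{LL}. This state has $L=0$, and is the unique ground state even if no permutation symmetry is imposed. We use $\chi$ for any normalized symmetric state of the $N$ spins, and $\one$, $\two$ for the two fully polarized states. The initial state is $\Phi_{c_{11}}\one$. The symbol $\doteq$ means equality up to a global phase, and errors are norm distances up to such a phase.

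We now describe the protocol. A uniform pulse applies the same internal unitary to every atom. We use in particular the swap $U_\pi$ and the splitting pulse $U_{\pi/2}$, together with the imprint $U_{\ell m}$:
\begin{equation}
U_{\pi/2}=\left[\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\right]^{\otimes N},
\quad
U_{\ell m}=e^{i\sum_j(m+\ell\sigma_j)\theta_j},
\end{equation}
where $m\pm\ell$ are integers. As in Ref.~\cite{HJG}, these operations are instantaneous. An imprint shifts $p_j$ by $m+\ell\sigma_j$, so on states with $L=0$
\begin{equation}
U_{\ell m}^\dagger f(t)U_{\ell m}\doteq
e^{-itH_\ell}\,e^{it[\omega+2\ell(\Omega-m)]S_z}.
\label{gauge}
\end{equation}
We retain the interrogation stage of Ref.~\cite{HJG}, with $\ell$ a positive integer. Using Eq.~(\ref{gauge}) and $U_\pi U_{\ell0}=U_{\ell0}^\dagger U_\pi$, it becomes
\begin{align}
I(T)&\equiv U_{\ell0}f(T/2)U_\pi f(T/2)U_{\ell0}\nonumber\\
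&\doteq e^{-iTH_{-\ell}/2}\,U_\pi\,e^{-iTH_\ell/2}\,e^{i\varphi S_z},
\qquad\varphi=2\ell\Omega T.
\label{I}
\end{align}
On a fully polarized state with $L=0$, $H_{\pm\ell}=H_0+N\ell^2/2$. Hence, if $c_{11}=c_{22}=c$, then $I(T)\doteq U_\pi e^{i\varphi S_z}$ exactly on the span of $\Phi_c\one$ and $\Phi_c\two$. Neither branch of such a superposition contains any counterflow.

To reach this span we need the evolution $e^{-itH_\lambda}$. When $2\lambda$ is a positive integer we imprint state 1 alone, wait, and undo the imprint:
\begin{equation}
G=U_{\lambda\lambda}^\dagger f(t)U_{\lambda\lambda}.
\label{G1}
\end{equation}
When $0<\lambda<1/2$ we instead switch a single winding on and off $n$ times,
\begin{equation}
G=\left[U_{\frac12\frac12}^\dagger f\!\left(\frac{2\lambda t}{n}\right)U_{\frac12\frac12}\,
f\!\left(\frac{(1-2\lambda)t}{n}\right)\right]^n.
\label{G2}
\end{equation}
In both cases Eq.~(\ref{gauge}) gives $G\doteq G_0e^{i\beta S_z}$, where $G_0$ commutes with $L$ and $S_z$, and only the real number $\beta$ depends on $\Omega$ and $\omega$. For Eq.~(\ref{G1}), $G_0=e^{-itH_\lambda}$. For Eq.~(\ref{G2}) the same holds in the strong limit $n\to\infty$, by Trotter's formula \cite{Trotter}, because $2\lambda H_{1/2}+(1-2\lambda)H_0$ is $H_\lambda$ plus a constant. We define the splitter
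\begin{equation}
B=U_{\pi/2}\,Z\,(U_\pi G)^2\,U_{\pi/2},\qquad Z=(-i)^{N\hat N_2}.
\label{B}
\end{equation}
Here $Z$ is a uniform phase shift of state 2. The swaps cancel $\beta$, so $B$ is independent of $\Omega$ and $\omega$ up to a global phase. The complete sequence is $BI(T)B$.

Suppose for the moment that, for the ground state $\Phi$ and every $\chi$,
\begin{equation}
G_0\,\Phi\chi\doteq\Phi\,e^{-i\pi S_z^2/4}\chi .
\label{twist}
\end{equation}
Then $Z(U_\pi G)^2$ acts on the spins as $e^{-i\pi\hat N_2^2/2}$. Checking even and odd $\hat N_2$ shows that this equals $e^{-i\pi/4}[1+i(-1)^{\hat N_2}]/\sqrt2$. Since $U_{\pi/2}(-1)^{\hat N_2}U_{\pi/2}=U_\pi$, the splitter acts as $(1+iU_\pi)/\sqrt2$. It turns $\one$ into a GHZ state, and the complete sequence produces
\begin{equation}
\Psi_{\rm out}\doteq\Phi\left[\cos(N\ell\Omega T)\one+\sin(N\ell\Omega T)\two\right].
\label{out}
\end{equation}
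We let $\epsilon$ be the supremum over $\Omega$ of the error in Eq.~(\ref{out}). All steps are unitary, so their errors along this ideal trajectory at most add. Our main task is therefore to control Eq.~(\ref{twist}), which is used four times.

We begin with $c_{11}=c_{12}=c_{22}=c<\infty$. Set $\Phi=\Phi_c$ and $\langle X\rangle=\int X\Phi^2$, and regard $H_0$ as acting on scalar functions of the angles. The perturbation $\lambda\sig\cdot\mathbf p$ can be treated in closed form. Let $s(\theta)$ be the $2\pi$-periodic sawtooth equal to $\theta-\pi$ on $(0,2\pi)$, and define
\begin{equation}
v_j=\frac1N\sum_{k\neq j}s(\theta_j-\theta_k),\qquad
u_j=v_j+\frac{2\pi}{Nc}\,\partial_j\ln\Phi .
\label{u}
\end{equation}
The $v_j$ are the displacements of the atoms from an equally spaced configuration with the same ordering and center of mass. Both $\sum_jv_j$ and $\sum_ju_j$ vanish. We claim that \cite{foot1}
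\begin{equation}
(H_0-E)\,u_j\Phi=-\partial_j\Phi .
\label{corrector}
\end{equation}
Away from contacts, $\Phi$ and $\partial_j\Phi$ solve the free equation with energy $E$, and $\partial_kv_j=\delta_{jk}-1/N$. Together with $L\Phi=0$, this gives Eq.~(\ref{corrector}) there.

It remains to check the contact conditions. The function $\Phi$ is strictly positive, and is a finite sum of plane waves for each ordering of the atoms. Consider a point where exactly one separation $r=\theta_a-\theta_b$ vanishes. There $\Phi$ is even in $r$, and $\partial_r\ln\Phi=c/2$ at $r=0^+$ for all nearby values of the other coordinates. Thus $\ln\Phi-c|r|/2$ is twice continuously differentiable. Also $v_j+(\pi/N)\partial_j|r|$ is smooth. The two jumps in Eq.~(\ref{u}) therefore cancel, and $u_j$ is continuously differentiable across $r=0$. Hence $u_j\Phi$ obeys the same contact conditions as $\Phi$. Green's formula on each ordering sector now places it in the domain of $H_0$, which proves Eq.~(\ref{corrector}).

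Permutation symmetry and $\sum_ku_k=0$ imply that $\langle\partial_ju_k\rangle=\zeta(\delta_{jk}-1/N)$ for some number $\zeta$. We take the trace and integrate by parts, using $s'=1-2\pi\delta$. The Hellmann-Feynman relation $E'=\sum_{j<k}\langle\delta(\theta_j-\theta_k)\rangle$ and the identity $\int|\nabla\Phi|^2=2(E-cE')$ then give
\begin{align}
(N-1)\zeta&=-2\sum_j\int u_j\Phi\,\partial_j\Phi\nonumber\\
&=N-1-\frac{4\pi}{N}E'-\frac{8\pi}{Nc}(E-cE'),
\end{align}
that is,
\begin{equation}
\zeta(c)=1-\frac{4\pi\,[2E(c)-cE'(c)]}{cN(N-1)} .
\label{zeta}
\end{equation}
We call $\zeta$ the drag fraction. In the thermodynamic limit, $1-\zeta$ reduces to the known ratio of the atomic mass to the magnon mass \cite{Fuchs,Ristivojevic}.

Now fix $\sig$ and put $w=\sig\cdot\mathbf u$, so that $(H_0-E)w\Phi=-\sig\cdot\nabla\Phi$. Taking the inner product with $w\Phi$ yields
\begin{equation}
\langle|\nabla w|^2\rangle=\langle\sig\cdot\nabla w\rangle=\zeta\,(N-4S_z^2/N).
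\label{w}
\end{equation}
When only atom 1 is in state 2, $\sig\cdot\nabla\Phi=-2\partial_1\Phi$. This does not vanish identically for $c>0$, so $w$ is not constant. Consequently $\zeta>0$ at every positive coupling.

The eigenvalue $E$ is simple and isolated, so perturbation theory in $\lambda$ converges for each $\sig$ \cite{Kato}. The perturbed eigenvector is $\Phi+O(\lambda)$, and the eigenvalue is even in $\lambda$ by complex conjugation. By Eq.~(\ref{corrector}), its second-order coefficient is $N/2+\int w\Phi\,\sig\cdot\nabla\Phi=(N-\langle\sig\cdot\nabla w\rangle)/2$. The eigenvalue is thus $\mathcal E_\lambda+O(\lambda^4)$, where
\begin{equation}
\mathcal E_\lambda=E+\frac{(1-\zeta)N\lambda^2}{2}+\frac{2\zeta\lambda^2}{N}S_z^2 .
\label{energy}
\end{equation}
The last term is one-axis twisting. We choose $t$ so that it produces Eq.~(\ref{twist}). The eigenvector then contributes an error $O(\lambda)$, and the eigenvalue an error $O(t\lambda^4)=O(\lambda^2)$. Hence, \emph{for equal couplings, small $\lambda$, and sufficiently large $n$,}
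\begin{equation}
t=\frac{\pi N}{8\zeta\lambda^2}\quad\Longrightarrow\quad
\epsilon\leq C(N,c)\,\lambda
\label{resultA}
\end{equation}
\emph{for all $\ell$, $T$, and $\omega$.} Neither the constant $C$ nor the required $n$ depends on $\ell$, $T$, or $\omega$.

For strong repulsion we need neither small $\lambda$ nor equal couplings. Atoms that cannot pass one another take up the imprinted angular momentum $2\lambda S_z$ collectively, as in the M\"ossbauer effect. The ring then has the rigid-rotor energy $(2\lambda S_z)^2/2N$. The same rigidity underlies the fractional flux periodicity of strongly repulsive mixtures \cite{Yu}. Accordingly we set $t=\pi N/8\lambda^2$, and use the Tonks-Girardeau state $\Phi=\Phi_\infty$ \cite{Girardeau} in Eqs.~(\ref{twist}) and (\ref{out}). Let $c_-$ and $c_+\leq\infty$ be the smallest and largest couplings, and write
\begin{equation}
y=\sqrt{N^3/c_-},\qquad\kappa=1/c_--1/c_+ .
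\end{equation}
We may assume $y\leq1/4$ and $\lambda\leq\sqrt N$, since the bound (\ref{resultB}) below otherwise exceeds 2.

We first compare $\Phi_c$ with $\Phi_\infty$. A complete set of one-component eigenstates is given by the real solutions of \cite{LL,Dorlas}
\begin{equation}
\pi k_j=\pi n_j-\sum_l\arctan\frac{k_j-k_l}{c}.
\end{equation}
The $n_j$ are distinct integers for odd $N$, and distinct half-odd integers for even $N$. Subtracting two of these equations gives $|k_j-k_l|\geq|n_j-n_l|/(1+x)$, where $x=N/\pi c$. At $L=0$ the energy is $\sum_{j<l}(k_j-k_l)^2/2N$. Each level is therefore at least $(1+x)^{-2}$ times its free-fermion value. The lowest such value is $E_\infty=N(N^2-1)/24$. The next at $L=0$ is $E_\infty+N$, reached by moving both outermost $n_j$ outwards by one.

It follows that $E_\infty-E(c)\leq2xE_\infty\leq N^4/12\pi c$. As $E$ is concave, $E'(c)\leq2[E_\infty-E(c/2)]/c\leq N^4/3\pi c^2$. Integrating this, and using $E\leq E_\infty$ and $E'\geq0$ in Eq.~(\ref{zeta}), we find
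\begin{equation}
E(c_+)-E(c_-)\leq\frac{N^4\kappa}{3\pi},\qquad
1-\zeta(c)\leq\frac{\pi(N+1)}{3c}.
\label{bethe}
\end{equation}
The state $\Phi_\infty$ has mean energy $E_\infty$ at every $c$. Its weight $q$ outside $\Phi_c$ therefore satisfies $E_\infty+qN\leq(1+x)^2E_\infty$. For $c\geq c_-$ we have $x\leq1/\pi$, and so
\begin{equation}
\|\Phi_c-\Phi_\infty\|\leq\sqrt{2q}\leq\sqrt{\frac{(2+x)N^3}{12\pi c}}\leq\frac y4 .
\label{overlap}
\end{equation}

Next we separate the rotor energy. At $L=0$, $H_\lambda=K+2\lambda^2S_z^2/N$, where $K$ is Eq.~(\ref{H}) with $\sigma_j$ replaced by $\sigma_j-2S_z/N$ in the kinetic term. Replacing each spin component of a wavefunction by its modulus shows that $K\geq E(c_-)$ (the diamagnetic inequality). Consider the symmetric, $L=0$ trial state
\begin{equation}
\Psi=e^{-i\lambda\sig\cdot\mathbf u}\,\Phi_{c_+}\chi ,
\end{equation}
with $\mathbf u$ evaluated at $c_+$. For $c_+=\infty$ we take $\mathbf u=\mathbf v$ and $\zeta=1$, and Eq.~(\ref{w}) holds directly. Raising all couplings to $c_+$ can only raise the energy of $\Psi$. Its mean value of $H_\lambda$ at fixed $\sig$ then becomes $E(c_+)+\lambda^2\langle|\sig-\nabla w|^2\rangle/2$. By Eq.~(\ref{w}) this is exactly $\mathcal E_\lambda$, for any $\lambda$. Thus
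\begin{equation}
\langle\Psi|K|\Psi\rangle\leq E(c_+)+[1-\zeta(c_+)]N\lambda^2/2 .
\end{equation}
Since $|e^{-iz}-1|^2\leq2z$ for $z\geq0$, the spectral theorem and Eq.~(\ref{bethe}) give
\begin{equation}
\left\|\left(e^{-it[K-E(c_-)]}-1\right)\Psi\right\|^2
\leq\frac{\pi^2N^2(N+1)}{24c_+}+\frac{N^5\kappa}{12\lambda^2}.
\label{stationary}
\end{equation}

We must also show that $\Psi$ is close to $\Phi_\infty\chi$. The function $h(\theta)=N^{-1}\sum_js(\theta-\theta_j)$ has unit slope, and drops from $v_j+\pi/N$ to $v_j-\pi/N$ at $\theta_j$. Evaluating $\int h^2d\theta$ piecewise, and again by Parseval's identity, gives Watson's identity \cite{Watson}
\begin{equation}
\frac{2\pi}{N}|\mathbf v|^2+\frac{2\pi^3}{3N^2}
=\frac{4\pi}{N^2}\sum_{k\geq1}\frac{1}{k^2}\Bigl|\sum_je^{ik\theta_j}\Bigr|^2 .
\end{equation}
The density $\Phi_\infty^2$ is that of a filled Fermi sea, for which the squared modulus has mean $\min(k,N)$. Therefore
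\begin{equation}
\int|\mathbf v|^2\Phi_\infty^2=\frac2N\sum_{k\geq1}\frac{\min(k,N)-1}{k^2}\leq\frac{2\ln N}{N}.
\label{rigid}
\end{equation}
The inequality holds because the sum vanishes at $N=1$, and grows under $N\to N+1$ by $\sum_{k>N}k^{-2}\leq(N+\frac12)^{-1}\leq\ln(1+1/N)$.

In any symmetric spin state, the correlations $\langle\sigma_j\sigma_k\rangle_\chi$ with $j\neq k$ are all equal. They are at least $-1/(N-1)$, because $S_z^2\geq0$. A real vector $\mathbf a$ with zero sum thus obeys $\langle(\sig\cdot\mathbf a)^2\rangle_\chi\leq N|\mathbf a|^2/(N-1)$. In $\Psi$ we now successively replace $\mathbf u$ by $\mathbf v$, replace $\Phi_{c_+}$ by $\Phi_\infty$, and drop the phase. These steps are controlled by $\int|\nabla\Phi_{c_+}|^2\leq2E_\infty$, Eq.~(\ref{overlap}), and Eq.~(\ref{rigid}), respectively:
\begin{equation}
\|\Psi-\Phi_\infty\chi\|\leq\frac{\pi\lambda}{c_+}\sqrt{\frac{N+1}{3}}+\frac y4+\lambda\sqrt{\frac{2\ln N}{N-1}} .
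\label{distance}
\end{equation}
Under our assumptions the first term is at most $0.14y$, and the first term of Eq.~(\ref{stationary}) is at most $(0.8y)^2$.

The error of $e^{-itH_\lambda}$ in Eq.~(\ref{twist}) is at most twice Eq.~(\ref{distance}) plus the square root of Eq.~(\ref{stationary}). The initial state adds $y/4$. Each half of $I(T)$ adds at most $y/2$, however long it lasts, because each branch is within $y/4$ of an exact eigenstate. The two branches acquire the same dynamical phase $T[E(c_{11})+E(c_{22})+N\ell^2]/2$. The terms in $y$ total at most $4(0.78+0.8)y+1.25y<8y$. Hence, \emph{for $t=\pi N/8\lambda^2$ and all $\ell$, $T$, and $\omega$,}
\begin{equation}
\epsilon\leq8\lambda\sqrt{\frac{2\ln N}{N-1}}+8\sqrt{\frac{N^3}{c_-}}
+\frac2\lambda\sqrt{\frac{N^5\kappa}{3}} .
\label{resultB}
\end{equation}
This holds as it stands when $2\lambda$ is a positive integer, and in the limit $n\to\infty$ when $\lambda<1/2$.

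With $\lambda=1/2$ each splitter contains just four unit imprints. The error then tends to zero as $N\to\infty$, provided that $c\gg N^3$ for equal couplings, or $c_-\gg N^5$ for couplings in any ratio. No scattering length enters the pulse sequence. For impenetrable atoms only the first term of Eq.~(\ref{resultB}) remains. At fixed error one may then take $\lambda\propto\sqrt{N/\ln N}$, so that the splitters last a time of order $\tau\ln N$.

If the couplings are finite but neither equal nor large, we can equalize them with uniform pulses, following the averaging idea of magnetic resonance \cite{WHH}. Conjugating $H_0-\omega S_z$ by pulses points its quantization axis along any of the six directions $\pm x$, $\pm y$, $\pm z$. Two bosons in contact form a spin triplet, on which the coupling is $\mathrm{diag}(c_{11},c_{12},c_{22})$. The average over the six directions removes $\omega$, and is the equal-coupling Hamiltonian $\bar H$ with
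\begin{equation}
\bar c=(c_{11}+c_{12}+c_{22})/3 .
\end{equation}

These six operators share a form domain but need not share an operator domain, so we use the following result \cite{Exner}. If $A_1$ and $A_2$ are nonnegative self-adjoint operators with densely defined form sum $A$, then for every $\psi$ and $t_0>0$
\begin{equation}
\lim_{n\to\infty}\int_0^{t_0}\!\bigl\|\bigl[(e^{-itA_1/n}e^{-itA_2/n})^n-e^{-itA}\bigr]\psi\bigr\|^2dt=0 .
\end{equation}
Given $t$, finitely many vectors, and an accuracy, there is thus a time $t'$ just below $t$ at which some finite product approximates $e^{-itA}$ on all of these vectors. The remaining time $t-t'$ can be filled by a negligible free evolution. Our operators become nonnegative after adding constants. By iterating the argument, the evolution under any convex combination of them can be approximated by a finite sequence of the same duration. The factor $e^{i\Omega tL}$ commutes with uniform pulses and is reproduced exactly.

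We use this first to turn $\Phi_{c_{11}}\one$ into $\Phi_{\bar c}\one$, by phase randomization \cite{Boixo}. On polarized states, convex combinations of $H_0-\omega S_z$ and $\bar H$ realize every coupling between $c_{11}$ and $\bar c$. We pass through $J$ equally spaced couplings, with independent dwell times drawn uniformly from a long interval. As the interval grows, averaging removes the coherence between the ground state and the other levels at each step. The limiting mean population of $\Phi_{\bar c}$ is then at least the product of the successive squared ground-state overlaps. This product is $1-O(1/J)$, because $\Phi_c$ is analytic in $c$. Some fixed choice of dwell times does at least as well as the mean.

We then fix a sequence satisfying Eq.~(\ref{resultA}) at coupling $\bar c$, and approximate each of its free evolutions in the same way. The angular momentum $L$ changes only at the finitely many imprints, and by bounded amounts. Each intermediate state is therefore a finite sum $\sum_\nu e^{i\nu\Omega}\psi_\nu$, with the frequencies $\nu$ bounded independently of the averaging pulses. Only finitely many vectors $\psi_\nu$ need to be propagated accurately, so the approximation is uniform in $\Omega$. Hence, \emph{for every $N\geq2$, all finite positive couplings, and any given $\ell$, $T$, and $\omega$, finite sequences of pulses, imprints, and free evolutions produce Eq.~(\ref{out}) with arbitrarily small $\epsilon$.} In this general case we have no bound on the number of pulses.

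We turn to the sensitivity, $\Delta\Omega=\Delta N_2/|\partial\langle\hat N_2\rangle/\partial\Omega|$ for one run. In $BI(T)B$ the rotation enters only through the factor $e^{i\varphi S_z}$ in Eq.~(\ref{I}). The quantum Cram\'er-Rao bound \cite{Braunstein} then gives $\Delta\Omega\geq1/(4\ell T\Delta S_z)$, with $\Delta S_z$ evaluated after the first splitter. A plain $\pi/2$ pulse has $\Delta S_z=\sqrt N/2$. The protocol of Ref.~\cite{HJG} therefore cannot improve on $1/(2\ell T\sqrt N)$, whatever the interactions. Since $\Delta S_z\leq N/2$, no state entering this interrogation can improve on $1/(2\ell NT)$.

To show that this limit is approached we need the slope of the fringes. The exact mean fraction $P(\varphi)=\langle\hat N_2\rangle/N$ is a trigonometric polynomial of degree at most $N$. Because $0\leq\hat N_2/N\leq1$, it differs from $\sin^2(N\varphi/2)$ by at most $\epsilon$ for every $\varphi$. Bernstein's inequality states that $\sup|g'|\leq\Lambda\sup|g|$ for an exponential sum $g$ with frequencies in $[-\Lambda,\Lambda]$ \cite{Boas}. It follows that
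\begin{equation}
\left|P'(\varphi)-\frac N2\sin N\varphi\right|\leq N\epsilon .
\end{equation}
We always have $\Delta N_2\leq N/2$. At mid-fringe, and for $\epsilon<1/2$, we conclude that
\begin{equation}
\frac{1}{2\ell NT}\leq\Delta\Omega\leq\frac{1}{(1-2\epsilon)\,2\ell NT}.
\label{sens}
\end{equation}
A uniform phase shift before $I(T)$ moves this working point to any desired $\Omega$. For the averaged sequences the frequencies $\nu$ stay bounded, so Bernstein's inequality shows that their slopes converge too. They also reach $\Delta\Omega$ arbitrarily close to $1/(2\ell NT)$.

The gain over the ideal protocol of Ref.~\cite{HJG} thus approaches $\sqrt N$, the largest possible at the same $\ell$ and $T$. In the cases covered by Eqs.~(\ref{resultA}) and (\ref{resultB}), it persists for arbitrarily large $\ell T$, while the time $4t$ spent in the splitters stays fixed. The derivation of Eq.~(\ref{sens}) also applies if one records only which internal state holds the majority, so single-atom resolution is not needed at readout.

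These results assume zero temperature, exact axial symmetry, ideal pulses, and a known atom number. They also neglect loss, and losing one atom destroys the coherence of a GHZ state. The coupling thresholds in Eq.~(\ref{resultB}) are demanding, and we do not claim that they are optimal. At weak coupling the splitters are slow. For the $^{87}$Rb example of Ref.~\cite{HJG}, with $N=2800$ and $\tau\approx0.14$~s, Eq.~(\ref{resultA}) requires more than $\pi N\tau/2\approx600$~s. For such condensates our result is one of principle, and small, strongly repulsive samples are the more natural place to look for the effect.

In conclusion, the operations of the two-component ring interferometer suffice to reach the Heisenberg limit, for every atom number and all finite repulsive couplings. Imprinting turns the drag between the components into one-axis twisting, at a rate fixed exactly by the Lieb-Liniger energy. For strong repulsion this rate is set by the moment of inertia of the gas alone. For equal or strong couplings, the resulting $N$-fold Sagnac fringes survive in the full many-body dynamics for any interrogation time and any imprinted angular momentum.

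\end{document}
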